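# Gaussian fluctuations of the energy in degenerate nonlinear boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual proofs of Gaussian fluctuations in stochastic homogenization rest on regularity estimates for a linear equation. For operators of $p$-Laplace type, the linearized equation degenerates on an unknown set, and these estimates are unavailable. We prove a central limit theorem for the minimal energy of the Dirichlet problem for such equations and systems, in smooth domains in dimensions two and three. We obtain an algebraic rate in total variation and identify the variance. The integrand need not be strictly convex, and the coefficient may be log-normal. The proof never linearizes the equation. We first show that, under an arbitrary convex constraint, the fluctuations of the minimum are governed by the mean energy density. We then prove a regularity estimate for this mean by deforming the noise together with the minimizer.

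## 1. Introduction

### 1.1. Summary of the results

We prove a central limit theorem for the minimal energy

$$
M_\varepsilon:=\min_{u\in u_0+W^{1,p}_0(U;\mathbb R^n)}\int_U\Big(a\big(\tfrac x\varepsilon\big)W(\nabla u)-f\cdot u\Big).\tag{1.1}
$$

Here $W$ is convex and homogeneous of degree $p\in(1,\infty)$. The coefficient is $a=\exp b(G)$, where $G$ is a smooth stationary Gaussian field with compactly supported covariance $\kappa$ (the precise assumptions are in Section 2.1). The model case $W(\zeta)=|\zeta|^p/p$ corresponds to the system

$$
-\nabla\cdot\big(a(\tfrac x\varepsilon)|\nabla u_\varepsilon|^{p-2}\nabla u_\varepsilon\big)=f\quad\text{in }U,\qquad u_\varepsilon=u_0\quad\text{on }\partial U .
$$

If $f=0$, then $M_\varepsilon$ is the effective conductance of the sample. If $u_0=0$, then $M_\varepsilon=-(1-\frac1p)\int_U f\cdot u_\varepsilon$ is a multiple of its compliance.

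Almost surely, $M_\varepsilon$ converges to the minimum of the homogenized problem, in which $aW$ is replaced by

$$
\overline W(\zeta):=\min_{\nabla\phi}\mathbb E\big[aW(\zeta+\nabla\phi)\big].\tag{1.2}
$$

The minimum is over stationary gradient fields of mean zero, and we let $\nabla\phi_\zeta$ be a minimizer.

To describe the fluctuations, we need some notation. Let $G'$ be an independent copy of $G$. If $Y$ is a function of $G$, then $Y^{(s)}$ denotes its value at $sG+\sqrt{1-s^2}\,G'$. We set

$$
j_\zeta:=b'(G)\,aW(\zeta+\nabla\phi_\zeta),\qquad \sigma^2(\zeta):=\int_0^1\!\!\int_{\mathbb R^d}\kappa(y)\,\mathbb E\big[j_\zeta(0)\,j_\zeta^{(s)}(y)\big]\,dy\,ds .\tag{1.3}
$$

The integrand is nonnegative. Finally, $\mathsf d(Y)$ is the total variation distance between the law of $(Y-\mathbb EY)/\sqrt{\operatorname{Var}Y}$ and the standard normal law.

**Theorem 1** (Central limit theorem for the Dirichlet problem). *Let $d\in\{2,3\}$, and suppose that $W$ is $C^2$ away from the origin. Let $U\subset\mathbb R^d$ be a bounded smooth domain and $u_0,f\in C_c^\infty(\mathbb R^d;\mathbb R^n)$. If $p<2$, suppose that $u_0=0$. Let $\bar u$ be a minimizer of the homogenized problem, and suppose that it is not constant. Then*

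$$
\lim_{\varepsilon\to0}\varepsilon^{-d}\operatorname{Var}M_\varepsilon=\int_U\sigma^2(\nabla\bar u)\in(0,\infty).\tag{1.4}
$$

*Moreover, there exist $\alpha>0$ and $C<\infty$ such that, for all sufficiently small $\varepsilon$,*

$$
\mathsf d(M_\varepsilon)\le C\varepsilon^\alpha .\tag{1.5}
$$

*In particular, $\varepsilon^{-d/2}(M_\varepsilon-\mathbb EM_\varepsilon)$ converges in law to a centered Gaussian with variance (1.4).*

The theorem assumes no bound on the contrast and no regularity of $\bar u$. Neither $u_\varepsilon$ nor $\bar u$ has to be unique.

The central object of the proof is the energy density, which is unique even when the minimizer is not. We study it in a general setting. Let $D\subset\mathbb R^d$ be bounded and measurable, let $\mathcal K\subset L^p(D;\mathbb R^{n\times d})$ be nonempty, closed and convex, and let $\mathbf f\in L^{p'}(D;\mathbb R^{n\times d})$. Define

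$$
M:=\min_{F\in\mathcal K}\int_D\big(aW(F)-\mathbf f\cdot F\big).\tag{1.6}
$$

For a minimizer $F$ and $z\in\mathbb Z^d$, write $\square_z:=z+[0,1)^d$ and

$$
\rho:=aW(F)\mathbf 1_D,\qquad X_z:=\int_{\square_z}\rho,\qquad \mu_z:=\mathbb EX_z .
$$

We also allow $D$ to be a torus $\mathbb R^d/L\mathbb Z^d$, with $L\ge5$ an integer. In that case $G$ is built from white noise on the torus.

**Theorem 2** (The mean energy governs the fluctuations). *Let $d\ge2$ and suppose that $\mu\neq0$. The following statements hold with constants that do not depend on $D$, $\mathcal K$, $\mathbf f$ or $W$.*

(i) Moments. *For every $q\in(1,\infty)$,*
$$\sum_z\mathbb EX_z^q\le e^{Cq^3}\sum_z\mu_z^q .$$

(ii) Size of the fluctuations.
$$c\|\mu\|_{\ell^2}^2\le\operatorname{Var}M\le C\|\mu\|_{\ell^2}^2 .$$

(iii) Normal approximation. *For every $\eta\in(0,1)$,*
$$\mathsf d(M)\le C_\eta\big(\|\mu\|_{\ell^\infty}/\|\mu\|_{\ell^2}\big)^{1-\eta}.$$

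Thus $M$ behaves like a sum of independent variables of sizes $\mu_z$, although the minimizer may depend on $a$ in a very nonlocal way. The set $\mathcal K$ may encode boundary conditions, obstacles, divergence constraints, or the admissibility conditions defining a $p$-modulus.

For the periodic cell problem, $\mu$ is constant, and we get the following result in every dimension.

**Corollary 3.** *Let $D=\mathbb R^d/L\mathbb Z^d$, $\mathbf f=0$ and $\mathcal K=\{\zeta+\nabla v: v\in W^{1,p}(D;\mathbb R^n)\}$ with $\zeta\ne0$. Then all moments of $X_0$ are bounded uniformly in $L$, the variance of $M$ is of order $L^d$, and $\mathsf d(M)\le C_\eta L^{-d/2+\eta}$ for every $\eta>0$.*

A boundary value problem has no such symmetry, and the mean energy could concentrate near a singularity or near $\partial U$. The second half of the proof rules this out. We show that $(\mathbb E\rho)^{1/2}$ has one derivative in $L^2$ along the boundary and half a derivative across it, uniformly in $\varepsilon$. In dimension three this gives exactly the critical bound $\mathbb E\rho\in L^2$, which then improves itself.

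We close this summary with the limits of the results.

- We center at $\mathbb EM_\varepsilon$ and do not estimate its distance to the homogenized minimum.
- We do not treat linear functionals of $u_\varepsilon$ other than the compliance.
- The exponent $\alpha$ is small and is not expected to be sharp.
- The smooth dependence of $a$ on a Gaussian field is used throughout.
- For $d\ge4$, we obtain (1.5) only in the scalar cases of Remark 5.2.

### 1.2. Background and comparison with earlier work

The qualitative theory for convex functionals is due to Dal Maso and Modica [DM]. It was extended to degenerate weights such as ours by Ruf and Ruf [RR].

For *linear* equations, Gloria and Otto [GO] proved optimal variance bounds. Central limit theorems for the periodic effective conductance were obtained by Nolen [No], Rossignol [Ro], and Gloria and Nolen [GN]. Biskup, Salvi and Wolff [BSW] treated Dirichlet conditions, for affine data on a lattice box and small contrast. Scaling limits of correctors and of solutions in the whole space are found in [GM, AKM, DGO], and log-normal coefficients are treated in [CGQ].

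For *nonlinear* equations, the quantitative theory has mainly concerned the size of the error. The uniformly elliptic case is studied in [AS, AFK, FN]. Clozeau and Gloria [CG] treat the regularized operator $\nabla\cdot A(1+|\nabla u|^{p-2})\nabla u$ with $p\ge2$. They name the description of fluctuations as the second aim of the theory. They also explain that the $p$-Laplacian itself is out of reach of their approach, because its linearization degenerates on the critical set of the solution. We know of no published central limit theorem for (1.1) with $p\ne2$.

Several ingredients of our proof have precedents.

- Converting an excess of energy into closeness of minimizers is a basic technique of [AS] and [AKM, Section 4]. We use a version that controls only the energy density and so needs no strict convexity.
- Marahrens and Otto [MO] used the logarithmic Sobolev inequality to pass from low to high moments.
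- Nolen [No] applied Chatterjee's second-order Poincaré inequality [Ch] to the effective conductance.
- Rossignol [Ro] proved variance estimates for linear networks that are uniform in the graph. These are the closest precedent for Theorem 2.
- Bakhtin and Dow [BD] used law-preserving deformations of the environment to prove differentiability of shape functions. We combine this idea with Savaré's variational form of difference quotients [Sa].

The new points are the trace inequality of Lemma 3.2, which replaces Green function estimates, and the estimate for the mean energy in Proposition 4.1.

### 1.3. Outline of the paper

Section 2 contains the assumptions and the results we quote. Theorem 2 and Corollary 3 are proved in Section 3. Section 4 establishes the higher integrability of the mean energy. In Section 5 we identify the variance and complete the proof of Theorem 1.

## 2. Assumptions and notation

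### 2.1. Assumptions

We fix $d\ge2$, $n\ge1$ and $p\in(1,\infty)$, and assume the following.

**(A1)** The function $W:\mathbb R^{n\times d}\to[0,\infty)$ is convex, vanishes only at $0$, and satisfies $W(\lambda\zeta)=\lambda^pW(\zeta)$ for $\lambda>0$.

**(A2)** We have $a=\exp b(G)$ and $G=k*\xi$. Here $\xi$ is white noise, and $k\in C_c^\infty(B_1)$ is nonnegative and not identically zero. The function $b\in C^2(\mathbb R)$ has bounded first and second derivatives, and $b'>0$.

The choice $b(s)=s$ gives a log-normal coefficient. The choice $b=\lambda\tanh$ gives a bounded coefficient of arbitrary contrast.

In all cases $W(\zeta)$ is comparable to $|\zeta|^p$, and $a$ and $a^{-1}$ have moments of every order. The covariance $\kappa(x)=\mathbb E[G(x)G(0)]$ is continuous, even, nonnegative and supported in $B_2$, and $\kappa(0)>0$.

### 2.2. General notation

We write $(h)_B$ for the average of $h$ over $B$, and $\|\cdot\|_q$ for the $\ell^q$ norm of a sequence. In Section 3, the constants $c,C$ depend only on $(d,p,k,b)$ and on any indicated subscripts. In Sections 4 and 5 they may depend on all the data of Theorem 1, but not on $\varepsilon$.

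### 2.3. Results from the literature

Let $g,g'$ be independent standard Gaussian vectors in $\mathbb R^N$. Let $Y=Y(g)$ be locally Lipschitz, with $Y$ and $\nabla Y$ of at most exponential growth. We use the classical inequalities [Bo]

$$
|\mathbb E\nabla Y|^2\le\operatorname{Var}Y\le\mathbb E|\nabla Y|^2,\qquad \operatorname{Ent}(Y^2):=\mathbb E\Big[Y^2\log\frac{Y^2}{\mathbb EY^2}\Big]\le2\,\mathbb E|\nabla Y|^2,\tag{2.1}
$$

and the concentration bound $\mathbb Ee^{Y-\mathbb EY}\le\exp(\frac12\|\nabla Y\|_{L^\infty}^2)$. We also use the following consequence of Stein's method [Ch, Section 5]. If

$$
\Gamma(g):=\int_0^1\nabla Y(g)\cdot\mathbb E\big[\nabla Y(sg+\sqrt{1-s^2}\,g')\,\big|\,g\big]\,ds,
$$

then

$$
\operatorname{Var}Y=\mathbb E\Gamma\qquad\text{and}\qquad \mathsf d(Y)\le\frac{2\sqrt{\operatorname{Var}\Gamma}}{\operatorname{Var}Y}.\tag{2.2}
$$

From [RR, Theorems 3.1 and 3.3, Lemma 4.13] we take three facts:

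- The minimum in (1.2), over integrable stationary gradient fields of mean zero, is attained.
- The convex function $\overline W$ satisfies $c|\zeta|^p\le\overline W(\zeta)\le C|\zeta|^p$.
- Almost surely,
$$
M_\varepsilon\to\min_{u\in u_0+W_0^{1,p}}\int_U\big(\overline W(\nabla u)-f\cdot u\big).\tag{2.3}
$$

## 3. Fluctuations under a general convex constraint

In this section we prove Theorem 2.

### 3.1. Stability of the energy density

For $\beta\in L^\infty(D)$, let $\mathcal E_\beta(F):=\int_D(e^\beta W(F)-\mathbf f\cdot F)$ and $M(\beta):=\min_{\mathcal K}\mathcal E_\beta$. Minimizers exist by the direct method. Let $\rho_\beta:=e^\beta W(F)$ for a minimizer $F$. Testing with a fixed element of $\mathcal K$ and using Young's inequality, we find that $|M(\beta)|+\int\rho_\beta$ grows at most exponentially in $\|\beta\|_{L^\infty}$. This bound provides all the qualitative integrability needed below.

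**Lemma 3.1.** *For every $F'\in\mathcal K$,*

$$
\int_D\Big|\sqrt{e^\beta W(F')}-\sqrt{\rho_\beta}\Big|^2\le C\big(\mathcal E_\beta(F')-M(\beta)\big).\tag{3.1}
$$

*In particular, $\rho_\beta$ does not depend on the minimizer. If $\|h\|_{L^\infty}\le c$, then*

$$
\int_D\big|\sqrt{\rho_{\beta+h}}-\sqrt{\rho_\beta}\big|^2\le C\int_Dh^2\rho_\beta .\tag{3.2}
$$

*The map $M$ is differentiable on $L^\infty(D)$, with $M'(\beta)h=\int_D h\rho_\beta$.*

*Proof.* For $s,t\ge0$, both $s^p+t^p-2(\frac{s+t}2)^p$ and $(s^{p/2}-t^{p/2})^2$ are comparable to $(s+t)^{p-2}(s-t)^2$. The function $W^{1/p}$ is convex, since it is the gauge of $\{W\le1\}$. Therefore

$$
W(\zeta)+W(\zeta')-2W\big(\tfrac{\zeta+\zeta'}2\big)\ge c\,\big|\sqrt{W(\zeta)}-\sqrt{W(\zeta')}\big|^2 .
$$

Apply this to a minimizer $F$ and to $F'$, multiply by $e^\beta$ and integrate. Since $\mathcal E_\beta(\frac{F+F'}2)\ge M(\beta)$, we obtain (3.1).

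Now let $F'$ minimize $\mathcal E_{\beta+h}$, and put $\Delta:=|\sqrt{e^\beta W(F')}-\sqrt{\rho_\beta}|$. By (3.1) and $\mathcal E_{\beta+h}(F')\le\mathcal E_{\beta+h}(F)$,

$$
\int\Delta^2\le C\int(1-e^h)e^\beta\big(W(F')-W(F)\big)\le C\int|h|\,\Delta\,\big(\sqrt{\rho_\beta}+\Delta\big).
$$

For small $\|h\|_{L^\infty}$ this gives $\int\Delta^2\le C\int h^2\rho_\beta$. Since $|\sqrt{\rho_{\beta+h}}-\sqrt{\rho_\beta}|\le2\Delta+|h|\sqrt{\rho_\beta}$, we get (3.2). The last assertion follows from (3.2) and

$$
\int(1-e^{-h})\rho_{\beta+h}\le M(\beta+h)-M(\beta)\le\int(e^h-1)\rho_\beta.\qquad\blacksquare
$$

### 3.2. Sensitivity of the local energies

We first work with finitely many Gaussian variables. Let $(\varphi_i)$ be an orthonormal basis of $L^2$ in which each element is supported in a single cube $\square_z$. For $\theta\in\mathbb R^N$, put

$$
H_\theta:=\sum_{i\le N}\theta_i\,k*\varphi_i .
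$$

Let $g_i:=\xi(\varphi_i)$ and $G_N:=H_g$, and let $\kappa_N(x,y)$ be the covariance of $G_N$. The inequalities of Cauchy–Schwarz and Bessel give

$$
\sum_z\|H_\theta\|_{L^\infty(\square_z)}^2\le C|\theta|^2,\qquad |\kappa_N(x,y)|\le C\mathbf 1_{\{|x-y|\le C\}}.\tag{3.3}
$$

Until Step 3 of the proof of Theorem 2, the quantities $M,\rho,X,\mu$ refer to $\beta=b(G_N)$, and $\nabla$ is the gradient in $g$.

Define a nonnegative symmetric matrix $S=S(g)$ by $\theta\cdot S\theta:=\int H_\theta^2\rho$. By (3.2), the map $g\mapsto\sqrt\rho\in L^2(D)$ is locally Lipschitz. By Rademacher's theorem it has, at almost every $g$, a derivative $T:\mathbb R^N\to L^2(D)$. From (3.2) and (3.3),

$$
T^*T\le CS\qquad\text{and}\qquad S\le C\|X\|_\infty\,\mathrm{Id}.\tag{3.4}
$$

A single $X_z$ may be very sensitive to distant cubes that carry a large energy. The next lemma shows that this cannot happen for many $z$ at once.

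**Lemma 3.2.** *For every $q\ge1$ and almost every $g$,*

$$
\sum_z\big|\nabla\sqrt{X_z}\big|^{2q}\le C^q\sum_zX_z^q .
$$

*Proof.* If $X_z=0$, then $\sqrt{X_z}$ is at its minimum, so its gradient vanishes whenever it exists. We discard these indices. The functions $\chi_z:=\mathbf 1_{\square_z}\sqrt{\rho/X_z}$ are orthonormal in $L^2(D)$, and $\nabla\sqrt{X_z}=T^*\chi_z$. By Jensen's inequality for spectral measures, (3.4) and the min-max principle,

$$
\sum_z\langle TT^*\chi_z,\chi_z\rangle^q\le\operatorname{tr}\big[(TT^*)^q\big]=\operatorname{tr}\big[(T^*T)^q\big]\le C^q\operatorname{tr}\big[S^q\big].
$$

Let $(\theta^i)$ be an orthonormal eigenbasis of $S$, and put $K_{iz}:=X_z^{-1}\int_{\square_z}H_{\theta^i}^2\rho$. The eigenvalues of $S$ are $\sum_zK_{iz}X_z$. By (3.3), and since $\sum_iH_{\theta^i}(x)^2=\kappa_N(x,x)$,

$$
\sum_zK_{iz}\le C\qquad\text{and}\qquad\sum_iK_{iz}\le C .
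$$

Hölder's inequality now gives $\operatorname{tr}[S^q]\le C^{q-1}\sum_{i,z}K_{iz}X_z^q\le C^q\sum_zX_z^q$. $\blacksquare$

### 3.3. Moments and normal approximation

*Proof of Theorem 2.*

*Step 1. Moments.* Apply the logarithmic Sobolev inequality to each $X_z^{q/2}$, then use Hölder's inequality in $z$ and Lemma 3.2. This gives

$$
\sum_z\operatorname{Ent}(X_z^q)\le2q^2\,\mathbb E\sum_zX_z^{q-1}\big|\nabla\sqrt{X_z}\big|^2\le Cq^2\sum_z\mathbb EX_z^q .
$$

Put $A_z:=\mathbb EX_z^q$, and ignore the indices with $A_z=0$. Under the probability measure $A_z^{-1}X_z^q\,\mathbb P$, the variable $X_z^{1-q}$ has mean $\mu_z/A_z$. Jensen's inequality for its logarithm reads

$$
A_z\log(A_z/\mu_z^q)\le(q-1)\operatorname{Ent}(X_z^q).
$$

Let $A:=\sum_z A_z$. By the log-sum inequality,

$$
A\log\frac{A}{\sum_z\mu_z^q}\le\sum_zA_z\log\frac{A_z}{\mu_z^q}\le Cq^3A .
$$

This proves (i) for $G_N$.

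Next let $Y:=\|X\|_q^{1/2}=\|\sqrt X\|_{2q}$. By (3.4), $|\nabla Y|\le\|T\|\le CY$. Hence either $Y\equiv0$ or $\log Y$ is $C$-Lipschitz. Gaussian concentration and Jensen's inequality give $\mathbb EY^8\le C(\mathbb EY^{2q})^{4/q}$. Together with (i), this yields

$$
\mathbb E\|X\|_q^4\le C_q\|\mu\|_q^4 .\tag{3.5}
$$

*Step 2. Second derivatives.* Let $j:=b'(G_N)\rho$. By Lemma 3.1, $\nabla M\cdot\theta=\int jH_\theta$. This is locally Lipschitz in $g$, and almost everywhere

$$
\theta'\cdot\nabla^2M\,\theta=\int b''(G_N)\rho\,H_\theta H_{\theta'}+2\int b'(G_N)\sqrt\rho\,H_\theta\,T\theta' .
$$

By (3.4), the right side is bounded in absolute value by $C(\theta\cdot S\theta)^{1/2}(\theta'\cdot S\theta')^{1/2}$. Therefore

$$
|\nabla^2M\,\theta|^2\le C\|X\|_\infty\,\theta\cdot S\theta .
$$

Take $\theta=\nabla M(\tilde g)$ for a second point $\tilde g$, and mark the quantities evaluated there with a tilde. Then $H_\theta(x)=\int\kappa_N(x,y)\tilde j(y)\,dy$, so that $|H_\theta|\le C\sum_{|z'-z|\le C}\tilde X_{z'}$ on $\square_z$. Consequently,

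$$
|\nabla^2M(g)\nabla M(\tilde g)|^2\le C\|X\|_\infty\|X\|_3\|\tilde X\|_3^2 .\tag{3.6}
$$

Let $\Gamma$ be as in (2.2) with $Y=M$, and write $g^s:=sg+\sqrt{1-s^2}g'$. Then

$$
\nabla\Gamma(g)=\int_0^1\mathbb E\big[\nabla^2M(g)\nabla M(g^s)+s\nabla^2M(g^s)\nabla M(g)\,\big|\,g\big]\,ds .
$$

Use the Poincaré inequality, (3.6), the bound $\|X\|_\infty\le\|X\|_q$, Hölder's inequality and (3.5). We get $\operatorname{Var}\Gamma\le C_q\|\mu\|_q\|\mu\|_3^3$. By (2.2), whenever $\operatorname{Var}M>0$,

$$
\mathsf d(M)\le C_q\,\|\mu\|_q^{1/2}\|\mu\|_3^{3/2}\big/\operatorname{Var}M .\tag{3.7}
$$

*Step 3. The limit $N\to\infty$.* The fields $G_N=\mathbb E[G\,|\,g_1,\dots,g_N]$ form a martingale in $C(\overline D)$, which converges almost surely to $G$. Their supremum norms have uniformly bounded exponential moments, by Jensen's inequality and Fernique's theorem. By Lemma 3.1, the variables $M$ and $\rho\in L^1(D)$ therefore converge in every $L^r(\mathbb P)$ with $r<\infty$. Also, $\kappa_N(x,y)\to\kappa(x-y)$ uniformly on $D\times D$.

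Thus (i) holds for $G$. From now on $j:=b'(G)\rho$. The identity in (2.2) and the first inequality in (2.1) become

$$
\operatorname{Var}M=\int_0^1\!\!\iint\kappa(x-y)\,\mathbb E\big[j(x)j^{(s)}(y)\big]\,dx\,dy\,ds\tag{3.8}
$$

and

$$
\operatorname{Var}M\ge\iint\kappa(x-y)\,\mathbb Ej(x)\,\mathbb Ej(y)\,dx\,dy\ge c\sum_z\Big(\mathbb E\int_{\square_z}j\Big)^2 .\tag{3.9}
$$

For the last inequality, recall that $j,\kappa\ge0$, and divide each $\square_z$ into a bounded number of cubes within which $\kappa(x-y)\ge\kappa(0)/2$.

*Step 4. The conclusion.* The upper bound in (ii) follows from (3.8) and (i). For the lower bound, let $\pi(\vartheta):=\mathbb P[\inf_{\square_0}b'(G)<\vartheta]$, which tends to zero with $\vartheta$. We have

$$
\mu_z\le\vartheta^{-1}\,\mathbb E\int_{\square_z}j+\pi(\vartheta)^{1/2}(\mathbb EX_z^2)^{1/2}.
$$

Square this and sum over $z$. By (i), the last term can be absorbed if $\vartheta$ is small. Then (3.9) gives (ii).

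Total variation distance is lower semicontinuous under convergence in law, so (3.7) also holds for $G$. For $q\ge2$ we have $\|\mu\|_q\le\|\mu\|_\infty^{1-2/q}\|\mu\|_2^{2/q}$. Hence (3.7) and (ii) give

$$
\mathsf d(M)\le C_q\big(\|\mu\|_\infty/\|\mu\|_2\big)^{1-1/q},
$$

which implies (iii). $\blacksquare$

*Proof of Corollary 3.* Since $\rho$ is unique, translation invariance shows that $\mu_z$ does not depend on $z$. Testing with $v=0$ gives $\mu_0\le\mathbb E[a]W(\zeta)$. The minimizer has spatial average $\zeta$, so Hölder's inequality gives a positive lower bound on $\mu_0$, uniformly in $L$. Now apply Theorem 2. $\blacksquare$

## 4. Higher integrability of the mean energy

We now work under the assumptions of Theorem 1. Write $f=-\nabla\cdot\mathbf f$ in $U$, with $\mathbf f$ smooth and compactly supported. Replacing $f\cdot u$ by $\mathbf f\cdot\nabla u$ changes the functional by a deterministic constant, and we make this replacement in this section. After a dilation, $\varepsilon^{-d}M_\varepsilon$ has the form (1.6) with $D=\varepsilon^{-1}U$.

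Let $u_\varepsilon$ be a measurable choice of minimizer, for instance the one with the least $\|\nabla u\|_{L^p}$. Put

$$
\rho_\varepsilon:=a(\tfrac\cdot\varepsilon)W(\nabla u_\varepsilon)\mathbf 1_U,\qquad X_z=(\rho_\varepsilon)_{\varepsilon\square_z},\qquad w:=(\mathbb E\rho_\varepsilon)^{1/2}.
$$

The goal of the section is the following estimate.

**Proposition 4.1.** *There exist $\delta>0$ and $C<\infty$ such that, for all sufficiently small $\varepsilon$,*

$$
\varepsilon^d\sum_z\mathbb EX_z^{2+\delta}\le C .
$$

We regard $\mu$ as the step function equal to $\mu_z=(w^2)_{\varepsilon\square_z}$ on $\varepsilon\square_z$. Likewise, let $\nu\ge\mu$ be the step function with values $(\mathbb EX_z^{4/3})^{3/4}$. Testing with $u_0$ and using Young's inequality, we get

$$
\int\rho_\varepsilon\le C\int_U\big(1+a+a^{-1/(p-1)}\big)(\tfrac x\varepsilon)\,dx .\tag{4.1}
$$

In particular, $\int\mu\le C$. Theorem 2(i) and the interpolation inequality $\nu_z\le\mu_z^{1/2}(\mathbb EX_z^2)^{1/4}$ then give

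$$
\|\nu\|_{L^q}\le C\|\mu\|_{L^q}\quad\text{for }q\in[2,3],\qquad \|\nu\|_{L^1}\le C\|\mu\|_{L^2}^{1/2}.\tag{4.2}
$$

### 4.1. Deformations of the noise

Ordinary difference quotients lose a factor $\varepsilon^{-1}$, because they move the solution relative to the medium. We avoid this loss by moving the white noise as well.

**Lemma 4.2.** *Let $B_r$ be any ball of radius $r\in[\varepsilon,1]$. Let $\tau\in C_c^\infty(B_r;\mathbb R^d)$ satisfy $|\nabla^l\tau|\le Kr^{1-l}$ for $0\le l\le3$, and let $\Phi_t$ be its flow. Put $R:=\int_{B_{4r}}(1+\nu)$. Then, for $t\in[0,1]$ and with $C$ depending also on $K$,*

$$
\int_{\mathbb R^d}|w\circ\Phi_t-w|^2\le
\begin{cases}
CRt&\text{if }\Phi_s(U)\subset U\text{ for all }s\ge0,\\
CRt^2&\text{if }\Phi_s(U)=U\text{ for all }s\in\mathbb R.
\end{cases}
$$

*Proof.* Throughout the proof, $|t|\le1$. The maps $\Phi_t^{-1}$ and $\partial_t^l\Phi_t$, for $0\le l\le3$, are $C$-Lipschitz. Let $J_t:=\det\nabla\Phi_t$.

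*Step 1. The deformed medium.* Write $G(x/\varepsilon)=\int k_\varepsilon(x-y)\,\xi_\varepsilon(dy)$, where $k_\varepsilon:=\varepsilon^{-d/2}k(\cdot/\varepsilon)$ and $\xi_\varepsilon$ is a white noise. The map $\varphi\mapsto J_t^{1/2}\,\varphi\circ\Phi_t$ is an isometry of $L^2$, so its composition with $\xi_\varepsilon$ is again a white noise. Let $\tilde G_t$ be the convolution of this new noise with $k_\varepsilon$. Then $\tilde G_t$ has the law of $G(\cdot/\varepsilon)$, and

$$
G_t(x):=\tilde G_t(\Phi_t(x))=\int k_\varepsilon\big(\Phi_t(x)-\Phi_t(y)\big)J_t(y)^{1/2}\,\xi_\varepsilon(dy).
$$

This field is smooth in $(t,x)$, and it does not depend on $t$ for $x\notin B_{2r}$.

The kernel in the last integral vanishes unless $|x-y|\le C\varepsilon$. On its support we therefore have $|\partial_t^l\Phi_t(x)-\partial_t^l\Phi_t(y)|\le C\varepsilon$ for $l\le3$. It follows that the derivatives $\partial_t^l$ for $l\le3$, and $\varepsilon\nabla_x\partial_t^l$ for $l\le2$, of the kernel are bounded by $C\varepsilon^{-d/2}$.

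Hence, for $l\le2$, the Gaussian field $\partial_t^lG_t(x)$ has bounded variance and is $C$-Lipschitz in $(t,x/\varepsilon)$ with values in $L^2(\mathbb P)$. Let $Z$ be the step function whose value on $\varepsilon\square_z$ is

$$
Z_z:=\sup_{|t|\le1,\ x\in\varepsilon\square_z}\ \sum_{l=0}^2|\partial_t^lG_t(x)| .
$$

Dudley's entropy bound and Gaussian concentration give $\mathbb Ee^{\lambda Z_z}\le C_\lambda$ for every $\lambda$. By Hölder's inequality on each cube,

$$
\mathbb E\int_{B_{2r}}e^{\lambda Z}(1+\rho_\varepsilon)\le C_\lambda R .\tag{4.3}
$$

*Step 2. The deformed minimizer.* Extend $v:=u_\varepsilon-u_0$ by zero, and let $v_t:=u_0+v\circ\Phi_t^{-1}$. For $x\in U$, the gradient of $v_t$ at $\Phi_t(x)$ is

$$
\zeta_t(x):=\nabla u_0(\Phi_t(x))+\nabla v(x)\,\nabla\Phi_t(x)^{-1}.
$$

Define on $U$

$$
\omega_t:=\big(e^{b(G_t)}W(\zeta_t)\big)^{1/2},\qquad \ell_t:=\big(\omega_t^2-(\mathbf f\circ\Phi_t)\cdot\zeta_t\big)J_t .
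$$

Then $\omega_0^2=\rho_\varepsilon$ and $\int_U\ell_0=M_\varepsilon$. We claim that $\omega_t$ is Lipschitz in $t$, that $\ell_t$ is $C^{1,1}$ in $t$, and that

$$
|\partial_t\omega_t|^2+|\partial_t\ell_t|+|\partial_t^2\ell_t|\le Ce^{CZ}(1+\rho_\varepsilon)\mathbf 1_{B_{2r}} .\tag{4.4}
$$

By homogeneity, $|D^lW(\zeta)|\le C|\zeta|^{p-l}$ for $l\le2$, and $|D\sqrt W(\zeta)|\le C|\zeta|^{p/2-1}$. There are two cases.

- If $p\ge2$, these exponents are nonnegative, and we use $|\partial_t^l\zeta_t|\le C(1+|\nabla u_\varepsilon|)$ for $l\le2$.
- If $u_0=0$, we use instead $|\partial_t^l\zeta_t|\le C|\nabla u_\varepsilon|\le C|\zeta_t|$. In particular, $\zeta_t(x)$ vanishes either for all $t$ or for none.

In both cases the chain rule bounds the left side of (4.4) by $Ce^{CZ}(1+|\nabla u_\varepsilon|^p)\mathbf 1_{B_{2r}}$. Since $|\nabla u_\varepsilon|^p\le Ce^{CZ}\rho_\varepsilon$, the claim follows.

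*Step 3. Comparison of the mean energies.* Suppose that $\Phi_t(U)\subset U$, and put $V_t:=U\setminus\Phi_t(U)$. Then $v_t\in u_0+W_0^{1,p}(U)$ and $|V_t|=\int_U(1-J_t)\le C|t|r^d$.

We use $v_t$ as a competitor in the medium $\tilde G_t$. Since this medium has the original law, its minimal energy has mean $\mathbb EM_\varepsilon$ and its energy density has mean $w^2$. The mean excess energy of $v_t$ is therefore

$$
0\le\Delta(t):=\mathbb E\int_U(\ell_t-\ell_0)+\int_{V_t}\big(\mathbb E[a]W(\nabla u_0)-\mathbf f\cdot\nabla u_0\big).
$$

Apply (3.1), take expectations, and use the reverse triangle inequality in $L^2(\mathbb P)$ at each point. On $\Phi_t(U)$ and on $V_t$ this gives, respectively,

$$
\int_U\big|w\circ\Phi_t-(\mathbb E\omega_t^2)^{1/2}\big|^2\le C\Delta(t),\qquad\int_{V_t}w^2\le C\Delta(t)+C|V_t| .
$$

By (4.3) and (4.4), we also have $\int_U|(\mathbb E\omega_t^2)^{1/2}-w|^2\le CRt^2$. If $x\notin U$, then $w(x)=0$, and $w(\Phi_t(x))=0$ unless $\Phi_t(x)\in V_t$. Altogether,

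$$
\int_{\mathbb R^d}|w\circ\Phi_t-w|^2\le C\big(\Delta(t)+Rt^2+|V_t|\big).
$$

By (4.3) and (4.4), $\Delta(t)\le CR|t|$, which proves the first estimate. If the flow preserves $U$, then $V_t$ is empty and both signs of $t$ are admissible. Hence

$$
\Delta(t)\le\Delta(t)+\Delta(-t)=\mathbb E\int_U(\ell_t+\ell_{-t}-2\ell_0)\le CRt^2,
$$

which proves the second. $\blacksquare$

### 4.2. A reverse Hölder inequality

For $d=3$, the next lemma is an endpoint anisotropic embedding of the kind surveyed in [Ko]. We give a direct proof by Maz'ya's truncation method. This lemma is the source of the restriction $d\le3$.

**Lemma 4.3.** *Let $d\in\{2,3\}$ and $h:\mathbb R^d\to[0,\infty)$. Suppose that*

$$
\|h\|_{L^2}\le A,\qquad\|\partial_ih\|_{L^2}\le A\ \ (i<d),\qquad\|h(\cdot+te_d)-h\|_{L^2}\le A\sqrt t\ \ (t>0).
$$

*Then $\|h\|_{L^4}\le CA$.*

*Proof.* The case $d=2$ reduces to $d=3$ on multiplying by a fixed cutoff function of an extra variable. By truncation and monotone convergence, we may assume that $h$ is bounded. For $l\in\mathbb Z$, put

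$$
h_l:=\min\{(h-2^l)_+,2^l\},\qquad m_l:=|\{h>2^l\}|,\qquad A_l^2:=\|\partial_1h_l\|_{L^2}^2+\|\partial_2h_l\|_{L^2}^2 .
$$

Then $\sum_l A_l^2\le2A^2$. The sum $\Sigma:=\sum_l16^lm_l$ is finite and comparable to $\int h^4$.

Suppose that $m_l>0$. Let $\bar h_l(x)$ be the average of $h_l$ over $x+[0,s]^2\times[0,t]$, where $s^2t=2m_l$. Then $\bar h_l\le2^{l-1}$ everywhere, while $h_l=2^l$ on $\{h>2^{l+1}\}$. Hence

$$
4^{l-1}m_{l+1}\le\|h_l-\bar h_l\|_{L^2}^2\le C(s^2A_l^2+tA^2).
$$

Optimizing in $s$ gives $4^lm_{l+1}\le CAA_l\sqrt{m_l}$. Multiply by $4^l$, sum over $l$, and apply the Cauchy–Schwarz inequality. We obtain $\Sigma\le CA^2\sqrt\Sigma$. $\blacksquare$

**Lemma 4.4.** *There exists $r_0>0$ such that, for every $x_0\in\mathbb R^d$ and $r\in[\varepsilon,r_0]$,*

$$
(w^4)_{B_r(x_0)}^{1/2}\le C\big(1+(\nu)_{B_{Cr}(x_0)}\big).\tag{4.5}
$$

*Proof.* After doubling $r$, we may assume that $x_0\in\overline U$. Since $U$ is smooth and bounded, there is a diffeomorphism $\Theta$ from a ball $B_{r_1}(0)$ onto a neighborhood of $x_0$ such that $\Theta(0)=x_0$ and

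$$
\Theta^{-1}(U)=B_{r_1}(0)\cap\{y_d>-s\}\quad\text{for some }s\in[0,\infty].
$$

The radius $r_1$ and the $C^4$ bounds on $\Theta$ and $\Theta^{-1}$ can be taken independent of $x_0$.

Fix $0\le\chi\in C_c^\infty(B_4)$ with $\chi=1$ on $B_3$, and let $\tau_i$ be the push-forward under $\Theta$ of the field $r\chi(y/r)e_i$. Its flow preserves $U$ if $i<d$. If $i=d$, it maps $U$ into itself for positive times. In the chart, for $t\in[0,1]$, it acts on $B_{2r}$ as the translation by $tre_i$.

Put $\hat w(y):=w(\Theta(ry))$ and $A^2:=C(1+(\nu)_{B_{Cr}(x_0)})$. Since $\mu\le\nu$, we have $\|\hat w\|_{L^2(B_3)}\le A$. Lemma 4.2, applied with radius $Cr$, shows that for $t\in[0,1]$,

$$
\|\hat w(\cdot+te_i)-\hat w\|_{L^2(B_2)}\le At\quad(i<d),\qquad\|\hat w(\cdot+te_d)-\hat w\|_{L^2(B_2)}\le A\sqrt t .
$$

Multiply $\hat w$ by a cutoff function supported in $B_2$ and equal to one on $B_1$. The product satisfies the hypotheses of Lemma 4.3 with constant $CA$. Thus $\|\hat w\|_{L^4(B_1)}\le CA$. Since $\Theta(B_r)\supset B_{r/C}(x_0)$, replacing $r$ by $Cr$ gives (4.5). $\blacksquare$

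*Proof of Proposition 4.1.* Let $\varepsilon\le r_0$.

*Step 1. The critical exponent.* Cover $U$ by finitely many balls of radius $r_0$. By Jensen's inequality, (4.5) and (4.2),

$$
\|\mu\|_{L^2}\le\|w\|_{L^4}^2\le C\big(1+\|\nu\|_{L^1}\big)\le C\big(1+\|\mu\|_{L^2}^{1/2}\big).
$$

The left side is finite, because $\mu$ is a step function with bounded support. Therefore $\|\mu\|_{L^2}+\|w\|_{L^4}\le C$. In particular, (4.5) also holds for $r\ge r_0$.

*Step 2. Improvement of the exponent.* We adapt Gehring's argument [Ge]. Let $\nu^*$ be the uncentered Hardy–Littlewood maximal function of $\nu$. By (4.5), every dyadic cube $Q=2^l\varepsilon\square_z$ with $l\ge0$ satisfies

$$
(\mu^2)_Q^{1/2}\le C_1\big(1+\inf_Q\nu^*\big).
$$

Let $\lambda\ge\lambda_0:=2C_1$, and consider the maximal dyadic cubes with $(\mu^2)_Q>\lambda^2$. They are disjoint and cover $\{\mu>\lambda\}$. On each of them, $(\mu^2)_Q\le2^d\lambda^2$ and $\nu^*>\lambda/\lambda_0$. Hence

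$$
\int_{\{\mu>\lambda\}}\mu^2\le2^d\lambda^2\,\big|\{\nu^*>\lambda/\lambda_0\}\big| .
$$

For $\delta\in(0,1]$, multiply by $\delta\lambda^{\delta-1}$ and integrate over $\lambda\ge\lambda_0$. The maximal inequality and (4.2) give

$$
\int\mu^{2+\delta}\le\lambda_0^\delta\int\mu^2+C\delta\int(\nu^*)^{2+\delta}\le C+C\delta\int\mu^{2+\delta},
$$

with $C$ independent of $\delta$. For small $\delta$ we conclude that $\int\mu^{2+\delta}\le C$. Theorem 2(i) completes the proof. $\blacksquare$

## 5. Scaling limit of the energy

In this section we prove Theorem 1. To identify the variance, we need only a qualitative description of $\rho_\varepsilon$.

Let $\rho_\zeta:=aW(\zeta+\nabla\phi_\zeta)$. The proof of (3.1), with the expectation in place of the integral, gives

$$
\mathbb E\Big|\sqrt{aW(\zeta'+\nabla\phi_\zeta)}-\sqrt{\rho_{\zeta'}}\Big|^2\le C\Big(\mathbb E\big[aW(\zeta'+\nabla\phi_\zeta)\big]-\overline W(\zeta')\Big).
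$$

The right side tends to zero as $\zeta'\to\zeta$. Thus $\rho_\zeta$ does not depend on the choice of corrector, and $\zeta\mapsto\rho_\zeta(0)$ is continuous with values in $L^1(\mathbb P)$.

We call $\zeta:U\to\mathbb R^{n\times d}$ *simple* if it takes constant values $\zeta_i$ on finitely many disjoint cubes $Q_i\subset U$ and vanishes elsewhere. Simple functions are dense in $L^p$. The next lemma uses the piecewise two-scale expansion of [DD].

**Lemma 5.1.** *If $\zeta$ is simple and $\|\zeta-\nabla\bar u\|_{L^p(U)}\le\eta$ for some $\eta\in(0,1]$, then*

$$
\limsup_{\varepsilon\to0}\ \mathbb E\int_U\big|\rho_\varepsilon(x)-\rho_{\zeta(x)}(\tfrac x\varepsilon)\big|\,dx\le C\sqrt\eta .
$$

*Proof.* Write $a_\varepsilon:=a(\cdot/\varepsilon)$. Choose $\tilde u\in u_0+C_c^\infty(U)$ with $\|\nabla\tilde u-\zeta\|_{L^p}\le2\eta$. Choose cutoff functions $\chi_i\in C_c^\infty(Q_i;[0,1])$ with

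$$
\sum_i\mathbb E\big[a|\nabla\phi_{\zeta_i}|^p\big]\int_{Q_i}(1-\chi_i)^p\le\eta^p .
$$

Let $\phi_i^\varepsilon$ be $\varepsilon\phi_{\zeta_i}(\cdot/\varepsilon)$ minus its average on $Q_i$, and define

$$
v_\varepsilon:=\tilde u+\sum_i\chi_i\phi_i^\varepsilon,\qquad F_\varepsilon:=\sum_i\mathbf 1_{Q_i}(\zeta_i+\nabla\phi_i^\varepsilon).
$$

By Hölder's inequality, $\mathbb E|\nabla\phi_{\zeta_i}|^s<\infty$ for every $s\in(1,p)$. The ergodic theorem shows that, almost surely, $\nabla\phi_i^\varepsilon\rightharpoonup0$ in $L^s(Q_i)$. Taking $s$ close to $p$ and applying Rellich's theorem, we get $\phi_i^\varepsilon\to0$ in $L^q(Q_i)$ for some $q>p$. The ergodic theorem also bounds $a_\varepsilon$ in $L^r(U)$ for every finite $r$. Hence $\int_{Q_i}a_\varepsilon|\phi_i^\varepsilon|^p\to0$.

Using the ergodic theorem once more, we obtain, almost surely,

$$
\limsup_{\varepsilon\to0}\int_Ua_\varepsilon|\nabla v_\varepsilon-F_\varepsilon|^p\le C\eta^p,\qquad\int_Ua_\varepsilon W(F_\varepsilon)\to\int_U\overline W(\zeta).
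$$

Both $W$ and $\overline W$ are convex with $p$-growth, so their Lipschitz constants on a ball of radius $\lambda$ about the origin are at most $C\lambda^{p-1}$. Consequently,

$$
\limsup_{\varepsilon\to0}\int_U a_\varepsilon|W(\nabla v_\varepsilon)-W(F_\varepsilon)|\le C\eta .
$$

Since $v_\varepsilon\to\tilde u$ in $L^1$, (2.3) now shows that the energy of $v_\varepsilon$ exceeds $M_\varepsilon$ by at most $C\eta+o(1)$. By (3.1) and the Cauchy–Schwarz inequality, almost surely,

$$
\limsup_{\varepsilon\to0}\int_U|\rho_\varepsilon-a_\varepsilon W(F_\varepsilon)|\le C\sqrt\eta .
$$

These integrals are uniformly integrable, by (4.1) and the stationarity of the $\rho_{\zeta_i}$. We may therefore take expectations. $\blacksquare$

*Proof of Theorem 1.*

*Step 1. Normal approximation.* Lemma 5.1 implies that $\int\mu\to\int_U\overline W(\nabla\bar u)>0$. By the Cauchy–Schwarz inequality, for small $\varepsilon$,

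$$
\|\mu\|_{\ell^2}\ge c\,\varepsilon^{-d/2}.
$$

On the other hand, Proposition 4.1 gives $\|\mu\|_{\ell^\infty}\le C\varepsilon^{-d/(2+\delta)}$. Theorem 2(iii) with $\eta=\frac12$ yields (1.5) with $\alpha=d\delta/(8+4\delta)$. Theorem 2(ii) and Proposition 4.1 yield

$$
c\le\varepsilon^{-d}\operatorname{Var}M_\varepsilon\le C .\tag{5.1}
$$

*Step 2. Truncation of the variance.* For a random field $j$ that depends on $G$ and vanishes outside $U$, define

$$
\mathcal Q_\varepsilon(j):=\varepsilon^{-d}\int_0^1\!\!\iint\kappa\big(\tfrac{x-y}\varepsilon\big)\,\mathbb E\big[j(x)j^{(s)}(y)\big]\,dx\,dy\,ds,\qquad [j]_q^q:=\varepsilon^d\sum_z\mathbb E\,(|j|)_{\varepsilon\square_z}^q .
$$

Note that $[j]_1=\mathbb E\int|j|$. Since $\kappa$ is bounded with compact support,

$$
|\mathcal Q_\varepsilon(j_1)-\mathcal Q_\varepsilon(j_2)|\le C[j_1-j_2]_2\big([j_1]_2+[j_2]_2\big).\tag{5.2}
$$

If $|j_1|,|j_2|\le K$, then the left side is also at most $CK[j_1-j_2]_1$.

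Let $j_\varepsilon:=b'(G(\cdot/\varepsilon))\rho_\varepsilon$. By (3.8), $\varepsilon^{-d}\operatorname{Var}M_\varepsilon=\mathcal Q_\varepsilon(j_\varepsilon)$. For $\zeta$ as in Lemma 5.1,

$$
\limsup_{\varepsilon\to0}\,[(j_\varepsilon-K)_+]_1\le C\sqrt\eta+\sum_i|Q_i|\,\mathbb E\big(j_{\zeta_i}(0)-K\big)_+ .
$$

As $\eta$ is arbitrary, the left side tends to zero as $K\to\infty$. Proposition 4.1 gives $[j_\varepsilon]_{2+\delta}\le C$. By interpolation and (5.2),

$$
\lim_{K\to\infty}\limsup_{\varepsilon\to0}\big|\mathcal Q_\varepsilon(j_\varepsilon)-\mathcal Q_\varepsilon(j_\varepsilon\wedge K)\big|=0 .\tag{5.3}
$$

*Step 3. The conclusion.* Define $\sigma_K^2(\zeta)$ as in (1.3), with $j_\zeta\wedge K$ in place of $j_\zeta$. This function is bounded and continuous, and it increases to $\sigma^2$ as $K\to\infty$.

If $\zeta$ is simple, then stationarity and the compact support of $\kappa$ give

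$$
\mathcal Q_\varepsilon\big(j_{\zeta(\cdot)}(\tfrac\cdot\varepsilon)\wedge K\big)\to\int_U\sigma_K^2(\zeta).
$$

Let $\zeta\to\nabla\bar u$ in $L^p$, and use Lemma 5.1 together with the bound stated after (5.2). We obtain

$$
\mathcal Q_\varepsilon(j_\varepsilon\wedge K)\to\int_U\sigma_K^2(\nabla\bar u).
$$

By (5.3) and monotone convergence, $\mathcal Q_\varepsilon(j_\varepsilon)\to\int_U\sigma^2(\nabla\bar u)$. The limit is positive and finite by (5.1). This proves (1.4). $\blacksquare$

**Remark 5.2.** Suppose that $n=1$ and that $b$ is bounded. The global Hölder estimate and the Caccioppoli inequality [Gi, Chapters 6 and 7] give $X_z\le C\varepsilon^{-p(1-\gamma)}$ for some $\gamma>0$. Lemma 5.1 holds in every dimension. The argument of Step 1 therefore proves (1.5) for all $d\ge2p$ as well.
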